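# A short proof that pushed pulsating fronts decay at the fast rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Guo proved that a pushed pulsating front of a periodic monostable reaction–diffusion–advection equation decays with the larger root of the dispersion relation. We give a short proof, in the same generality, based on the maximum principle. For each speed slightly below the minimal one, an equation with a moving damping term produces a rapidly decaying subsolution. The front is a shift of the limit of these subsolutions, and one pair of barriers then gives its exact tail.

## 1. The theorem

The setting is that of [G]. Fix $\alpha\in(0,1)$ and a lattice $\Lambda=L_1\mathbb Z\times\dots\times L_d\mathbb Z\times\{0\}^{N-d}$. "Periodic" means $\Lambda$-periodic. Let $\Omega\subset\mathbb R^N$ be a connected periodic $C^{2,\alpha}$ domain, bounded in the last $N-d$ variables, with outward normal $\nu$. Consider

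$$
Pu:=u_t-\nabla\cdot(A\nabla u)+q\cdot\nabla u=f(z,u)\ \text{ in }\mathbb R\times\overline\Omega,\qquad \nu A\nabla u=0\ \text{ on }\mathbb R\times\partial\Omega. \tag{1}
$$

The coefficients are periodic in $z$. The matrix $A\in C^{1,\alpha}$ is symmetric and uniformly elliptic, and $q\in C^{0,\alpha}$. Uniformly on $\overline\Omega\times[0,1]$, the function $f$ is $C^{0,\alpha}$ in $z$ and $C^{1,\alpha}$ in $u$. Also $f(z,0)=f(z,1)=0$. Put $a=f_u(\cdot,0)$ and $a_1=f_u(\cdot,1)$; both are Hölder continuous, by interpolation.

Fix a unit vector $e\in\mathbb R^d\times\{0\}^{N-d}$. Let $k(\lambda)$ be the periodic principal eigenvalue of

$$
L_\lambda\varphi=-\nabla\cdot(A\nabla\varphi)+2\lambda eA\nabla\varphi+q\cdot\nabla\varphi+\big[\lambda\nabla\cdot(Ae)-\lambda q\cdot e-\lambda^2eAe-a\big]\varphi
$$

with $\nu A\nabla\varphi=\lambda(\nu Ae)\varphi$ on $\partial\Omega$. Let $\varphi_\lambda>0$ be the eigenfunction with $\max\varphi_\lambda=1$. Let $(\mu_1,\psi_1)$, with $\psi_1>0$, be the periodic principal eigenpair of $-\nabla\cdot(A\nabla)+q\cdot\nabla-a_1$ under the boundary condition in (1). The monostability assumption is

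$$k(0)<0<\mu_1 .$$

A *profile* is a continuous function $v(s,z)$ on $\mathbb R\times\overline\Omega$ that is periodic in $z$. A *front of speed $c$* is a classical solution $0<u<1$ of (1) of the form $u=\phi(z\cdot e-ct,z)$, where $\phi$ is a profile with $\phi(-\infty,\cdot)=1$ and $\phi(+\infty,\cdot)=0$ uniformly. Let $c^*$ be the infimum of the speeds of fronts, and set

$$
c_0=\inf_{\lambda>0}\frac{-k(\lambda)}{\lambda},\qquad \gamma(\lambda)=k(\lambda)+c^*\lambda,\qquad E_\lambda(s,z)=e^{-\lambda s}\varphi_\lambda(z).
$$

**Theorem** ([G, Theorem 1.2]). *Let $\phi$ be the profile of a front of speed $c^*>c_0$. Then $\gamma$ has exactly two zeros $0<\lambda_-<\lambda_+$, and there is $B>0$ such that*

$$
\phi(s,z)\sim Be^{-\lambda_+s}\varphi_{\lambda_+}(z)\quad\text{as }s\to+\infty,\ \text{ uniformly in }z\in\overline\Omega. \tag{2}
$$

The statement presupposes that the solution determines its profile. This is so when $c^*\ne0$, which is part of the usual definition of a pulsating front [BH], and Section 4 treats that case. The definition in [G] also admits speed zero. Section 5 proves the theorem for $c^*=0$ whenever the profile is determined, and shows that the literal statement is false otherwise.

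## 2. Earlier proofs and what is new

For homogeneous equations the result follows from phase-plane analysis [HR, AW]. Roquejoffre [R] treated cylinders, using the implicit function theorem to perturb a slowly decaying front to a smaller speed. In periodic media, Hamel [H] found the exact tails of KPP fronts and logarithmic asymptotics for noncritical fronts. He left the pushed case open.

El Smaily and Ou [EO] treated $\Omega=\mathbb R^N$, $A=I$, $f\ge0$. They start from the alternative between exact slow and exact fast asymptotics, for which they refer to [H]. They exclude the slow case by inverting the linearized time map in a weighted space.

Guo [G] obtained the general theorem by Roquejoffre's strategy. His proof uses Hamel's monotonicity and tail results, a refined expansion of a hypothetical slow tail, Fredholm theory for a degenerate elliptic operator in weighted spaces, the implicit function theorem, and two infinite sequences of barriers.

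More recently, Wu, Xiao and Zhou [WXZ] replaced the implicit function theorem by piecewise supersolutions. Their method covers nonlocal equations and competition systems, but they do not treat periodic media.

All these PDE arguments assume a slow tail and perturb it. **What is new here is the proof**, which never analyzes a slow tail. It has three steps.

1. The absence of fronts of speed $c<c^*$ yields rapidly decaying subsolutions.
2. Their limit as $c\uparrow c^*$ touches a shift of $\phi$, and hence equals it.
3. One pair of barriers gives (2).

We use no linearization about the front, no Fredholm theory, no monotonicity of $\phi$, and no earlier theorem on fronts. As in [G], $f$ may change sign and there may be steady states between $0$ and $1$. The hypothesis $\nabla\cdot q=0$ of [G] is not needed. For $c^*\neq 0$, uniqueness of the pushed front up to shifts comes out of Step 2.

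Several ingredients have classical sources. Obtaining waves from an auxiliary monotone problem in a moving frame is in the spirit of Weinberger [W]. Step 2 is the sliding method [BN]. The limiting argument that ends Step 3 is also used in [H, G].

## 3. Preliminaries

Every differential equation or inequality below includes the boundary condition in (1). Besides principal eigenvalue theory, we use the following textbook facts [PW, L].

* **Comparison.** Let $D$ be relatively open in $\mathbb R\times\overline\Omega$ and let $b$ be bounded. Suppose that, for $T\le t\le T'$, $u$ is bounded above in $D$, $Pu\le bu$ in $D$, and $u\le0$ on the relative boundary of $D$. If $u\le 0$ in $D$ at time $T$, this persists up to time $T'$.
* **Strong maximum principle** (with Hopf's lemma). If $u\ge0$ and $Pu\ge-Cu$ in $\mathbb R\times\overline\Omega$, and $u(t_0,z_0)=0$, then $u=0$ for $t\le t_0$.
* **Parabolic theory.** We use solvability of the semilinear Cauchy problem, local $L^p$ and Schauder estimates up to the boundary, and the interior Harnack inequality.

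For a profile $v$, a relation involving $P_cv$ means the corresponding classical relation for $P$ applied to $v(z\cdot e-ct+\tau,z)$, for every $\tau\in\mathbb R$. For example,

$$P_cE_\lambda=\big(a+k(\lambda)+c\lambda\big)E_\lambda .$$

Let $c\neq0$. A continuous function $u(t,z)$ comes from a profile if and only if

$$u(t+j\cdot e/c,\ z+j)=u(t,z)\qquad\text{for all } j\in\Lambda, \tag{3}$$

and the profile is $v(s,z)=u((z\cdot e-s)/c,z)$. So parabolic estimates give compactness of profiles. Also, (3) and the strong maximum principle give

$$
\text{if a profile } v\ge0 \text{ satisfies } P_cv\ge-Cv, \text{ then } v>0 \text{ or } v\equiv0. \tag{SMP}
$$

The first lemma is well known (see [BH]); we include a proof for completeness.

**Lemma 1.** *The function $\gamma$ has exactly two zeros $0<\lambda_-<\lambda_+$. It is positive between them and negative for $\lambda>\lambda_+$.*

*Proof.* We have $\gamma(0)<0$, and $\gamma>0$ at some $\lambda>0$ because $c^*>c_0$. It suffices to show that $k$ is concave and $\gamma(+\infty)=-\infty$.

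The functions $u_\lambda=e^{-\lambda z\cdot e-k(\lambda)t}\varphi_\lambda$ solve $Pu=au$. For $\theta\in(0,1)$, the geometric mean $u=u_\lambda^\theta u_{\lambda'}^{1-\theta}$ satisfies $Pu\ge au$. That is, $\varphi=\varphi_\lambda^\theta\varphi_{\lambda'}^{1-\theta}$ satisfies
$$L_{\theta\lambda+(1-\theta)\lambda'}\varphi\ge\big(\theta k(\lambda)+(1-\theta)k(\lambda')\big)\varphi$$
and the associated boundary condition. Concavity follows from the max–min characterization of the principal eigenvalue.

Fix $z_0\in\Omega$ and $j\in\Lambda$ with $j\cdot e\ge c^*+1$. Harnack's inequality gives $u_\lambda(0,z_0-j)\le Cu_\lambda(1,z_0)$ with $C$ independent of $\lambda$. Thus $\gamma(\lambda)\le\log C-\lambda$ for $\lambda>0$. ∎

**Lemma 2.** *Let $I$ be an open half-line, $b$ a bounded function and $\kappa>0$. Let $h$ be a positive profile which, for $s\in I$, is bounded and satisfies $P_ch\ge(b+\kappa)h$. Let $v$ be a profile such that*

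* *$v\le Ch$ for $s\in I$, for some $C>0$, and $v\le0$ at the endpoint of $I$;*
* *$P_cv\le bv$ wherever $s\in I$ and $v>0$.*

*Then $v\le0$ for $s\in I$.*

*Proof.* Work in the variables $(t,z)$ and put $D=\{s\in I,\ v>0\}$. Then $v=0$ on the relative boundary of $D$. The function $Ce^{-\kappa(t-T)}h$ is a positive supersolution of $Pu=bu$ in $D$, and it dominates $v$ at time $T$. By comparison, $v\le Ce^{-\kappa(t-T)}h$ in $D$ for $t\ge T$. Letting $T\to-\infty$ shows that $D$ is empty. ∎

**Constants.** Fix $r\in(\lambda_-,\lambda_+)$ and put $E=E_r/\min\varphi_r$, so that $E\ge1$ for $s\le0$. Fix $\kappa>0$ with $2\kappa<\min\{\gamma(r),\mu_1\}$. For all $c$ close to $c^*$,

$$P_cE\ge(a+2\kappa)E,\qquad P_c\psi_1\ge(a_1+2\kappa)\psi_1. \tag{4}$$

Let $M>0$ bound $|f_u|$ on $\overline\Omega\times[0,1]$. Choose $\delta\in(0,1/2)$ such that

$$f_u\le a+\kappa\ \text{ for }u\in[0,\delta],\qquad f_u\le a_1+\kappa\ \text{ for }u\in[1-\delta,1]. \tag{5}$$

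## 4. Proof of the theorem for $c^*\ne0$

### Step 1. Rapidly decaying subsolutions

**Proposition 3.** *Let $c<c^*$ be nonzero and satisfy (4). There is a profile $0\le w\le1$ with*

$$
P_cw\le f(z,w),\qquad \max_z w(0,z)=\delta,\qquad w\le\delta\min\{1,E\}\ \text{ for }s\ge0. \tag{6}
$$

*The functions $w(z\cdot e-ct,z)$ are bounded in $C^{1+\alpha/2,\,2+\alpha}(\mathbb R\times\overline\Omega)$, uniformly for $c$ near $c^*$.*

*Proof.* Take a smooth function $0\le\beta\le2M$ with $\beta(s)=0$ for $s\le-1$ and $\beta(s)=2M$ for $s\ge0$. Write $s=z\cdot e-ct$. For $0<\varepsilon<\delta/2$, let $u_T$ solve

$$Pu_T=f(z,u_T)-\beta(s)(u_T-\varepsilon)\quad\text{for } t>T,\qquad u_T(T,\cdot)=1. \tag{7}$$

By comparison, $0\le u_T\le1$, and $u_T$ decreases as $T\to-\infty$ to an entire solution of this equation. Uniqueness for (7) gives
$$u_{T+j\cdot e/c}(t+j\cdot e/c,\ z+j)=u_T(t,z).$$
So the limit satisfies (3) and has a profile $v_\varepsilon$. Since $0$ does not solve the equation, (SMP) gives $v_\varepsilon>0$. The Schauder bounds for these entire solutions are uniform in $\varepsilon$ and in bounded $c$.

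*Upper bound.* We claim that

$$v_\varepsilon\le E+2\varepsilon. \tag{8}$$

This is clear for $s\le0$. For $s>0$ we have $P_cv_\varepsilon\le-M(v_\varepsilon-2\varepsilon)$ and $P_cE\ge-ME$. Apply Lemma 2 to $v_\varepsilon-2\varepsilon-E$, with $b=-M$, $h=1$, and $M$ in place of $\kappa$.

*Lower bound.* For $\eta>0$, choose $\ell_\eta$ such that $\phi(s,\cdot)\le\eta$ for $s\ge\ell_\eta$. We claim that, for every $\sigma\le-1$,

$$
v_\varepsilon(\sigma,\cdot)>\eta\quad\Longrightarrow\quad v_\varepsilon(s,z)\ge\phi(s-\sigma+\ell_\eta,z)\ \text{ for all }s\le\sigma,\ z\in\overline\Omega. \tag{9}
$$

Fix $t_0$ and consider

$$U(t,z)=\phi\big(s-\sigma+\ell_\eta+(c^*-c)(t_0-t),\ z\big).$$

The first argument is $z\cdot e-c^*t$ plus a constant, so $U$ solves (1). In the region $\{s<\sigma\}$, so does $u_T$. At time $T$ we have $U\le1=u_T$. On $\{s=\sigma,\ T\le t\le t_0\}$ we have $U\le\eta<v_\varepsilon\le u_T$, because $c<c^*$. By comparison, $U\le u_T$ on $\{s\le\sigma,\ t=t_0\}$. Let $T\to-\infty$. As $t_0$ is arbitrary, (9) follows.

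*The limit $\varepsilon\to0$.* Positivity and (9) give $v_\varepsilon(-\infty,\cdot)=1$. Together with (8), this shows that there is a largest $s_\varepsilon$ with $\max_zv_\varepsilon(s_\varepsilon,z)=\delta$. Choose a sequence $\varepsilon\to0$ along which $v_\varepsilon(\cdot+s_\varepsilon,\cdot)$ converges locally uniformly to a profile $w$, and along which $s_\varepsilon$ either tends to $-\infty$ or is bounded below. Then $w$ inherits the Schauder bounds, and

$$P_cw\le f(z,w),\qquad \max_zw(0,z)=\delta,\qquad w\le\delta\ \text{ for }s\ge0 .$$

Suppose that $s_\varepsilon\to-\infty$. The damping term then disappears in the limit, so $P_cw=f(z,w)$, and $0<w<1$ by (SMP). Moreover, $w$ satisfies (9) for every $\sigma\in\mathbb R$. In particular $w(-\infty,\cdot)=1$ uniformly.

We also have $w(+\infty,\cdot)=0$ uniformly. Otherwise some shifts $w(\cdot+\sigma_n,\cdot)$, with $\sigma_n\to+\infty$, converge to a nonzero solution, which is positive by (SMP). Then $w(\sigma_n,\cdot)>\eta$ for some $\eta>0$ and all large $n$. Taking $\sigma=\sigma_n\to+\infty$ in (9) gives $w\equiv1$, which is false.

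Thus $w$ is the profile of a front of speed $c<c^*$, a contradiction. So $s_\varepsilon$ is bounded below, and (8) gives $w\le CE$ for some $C$. By (4) and (5), Lemma 2 applies to $w-\delta E$ on $s>0$, with $b=a+\kappa$ and $h=E$. It gives $w\le\delta E$ there. ∎

### Step 2. The front is the limit of these subsolutions

Take nonzero speeds $c_n\uparrow c^*$ and profiles $w_n$ from Proposition 3. A subsequence converges to a profile $0\le w\le 1$ that satisfies (6) with $c=c^*$.

Choose $R>0$ such that $\phi\ge1-\delta$ for $s\le-R$ and $\phi<\delta$ for $s\ge R$. The function

$$\tau\longmapsto\max_{|s|\le R,\ z\in\overline\Omega}\big(w(s+\tau,z)-\phi(s,z)\big) \tag{10}$$

is continuous. By (6), it is positive at $\tau=-R$ (take $s=R$) and negative for large $\tau$. Choose a zero $\tau>-R$, and put $v=w(\cdot+\tau,\cdot)-\phi$. Then $v\le0$ for $|s|\le R$, with equality somewhere.

* Where $s>R$ and $v>0$, both $\phi$ and $w(\cdot+\tau,\cdot)$ lie in $[0,\delta]$. So $P_{c^*}v\le(a+\kappa)v$ there. Also $v\le\delta e^{-r\tau}E$ for $s>R$.
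* Where $s<-R$ and $v>0$, both lie in $[1-\delta,1]$. So $P_{c^*}v\le(a_1+\kappa)v$ there.

Apply Lemma 2 with $h=E$ on the right and $h=\psi_1$ on the left. It gives $v\le0$ everywhere. Since $v$ vanishes somewhere, (SMP) applied to $-v$ gives $\phi=w(\cdot+\tau,\cdot)$. In particular,

$$\phi=O(e^{-rs})\qquad\text{as }s\to+\infty. \tag{11}$$

The same $w$ serves for every front of speed $c^*$, which also proves uniqueness up to shifts.

### Step 3. The exact tail

Put $b=f(z,\phi)/\phi$, so that $P_{c^*}\phi=b\phi$. By (11), $b-a=O(e^{-\alpha rs})$. Set

$$\rho=\lambda_++\alpha r/2,\qquad H_\pm=E_{\lambda_+}\pm E_\rho .$$

As $s\to+\infty$, we have $H_\pm\sim E_{\lambda_+}$ and

$$(P_{c^*}-b)H_\pm=(a-b)H_\pm\pm\gamma(\rho)E_\rho=\big(\pm\gamma(\rho)+o(1)\big)E_\rho .$$

Here $\gamma(\rho)<0$ by Lemma 1. So for large $s$, $H_+$ is a positive subsolution and $H_-$ is a positive supersolution of the linear equation satisfied by $\phi$. Also $P_{c^*}E\ge(b+\kappa)E$ for large $s$.

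For large $\sigma$, define the positive numbers

$$m(\sigma)=\min_z\frac{\phi(\sigma,z)}{H_+(\sigma,z)},\qquad \overline m(\sigma)=\max_z\frac{\phi(\sigma,z)}{H_-(\sigma,z)} .$$

The functions $\phi$ and $H_\pm$ are $O(E)$. Apply Lemma 2 with $h=E$ to $m(\sigma)H_+-\phi$ and to $\phi-\overline m(\sigma)H_-$. This gives

$$m(\sigma)H_+\le\phi\le\overline m(\sigma)H_-\qquad\text{for }s\ge\sigma. \tag{12}$$

Hence $B:=\limsup_{s\to+\infty}\max_z\phi/E_{\lambda_+}$ lies in $(0,\infty)$. Let $s_n\to+\infty$ realize this upper limit, and put

$$V_n=e^{\lambda_+s_n}\phi(\cdot+s_n,\cdot).$$

By (12) and parabolic estimates, a subsequence converges locally uniformly to a profile $V$ with $P_{c^*}V=aV$. We have $V\le BE_{\lambda_+}$, with equality at some point where $s=0$. By (SMP), $V=BE_{\lambda_+}$. Therefore $m(s_n)\to B$ along the subsequence.

The left inequality in (12), with $\sigma=s_n$, now gives
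$$\liminf_{s\to+\infty}\ \min_z\ \phi/E_{\lambda_+}\ge B.$$
This proves (2). ∎

## 5. Speed zero

This section is needed only if stationary fronts are admitted and $c^*=0$. The subgroup $e\cdot\Lambda$ of $\mathbb R$ is either discrete or dense.

### The discrete case

Suppose $e\cdot\Lambda=p\mathbb Z$. The solution does not determine its profile: $\phi$ and

$$\phi\big(s+\sin(2\pi(s-z\cdot e)/p),\ z\big)$$

are profiles of the same front, and they cannot both satisfy (2). So this case must be excluded from the statement.

The case does occur. The equation $u_t-u_{xx}-\frac52u_x=u(1-u)(1+8u)$ has the stationary front $(1+e^{2x})^{-1}$. Here $c_0=-\frac12$, and $c^*=0$ because the minimal speed without the drift is $\frac52$ [HR].

### The dense case

Suppose $e\cdot\Lambda$ is dense. For each $\tau$, the points $(z\cdot e+\tau,z)$ are dense in $\mathbb R\times\overline\Omega$ modulo periodicity. So the profile is determined, and (SMP) holds for $c=0$.

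Each function $\phi(z\cdot e+\tau,z)$ is a limit of lattice translates of the front. Hence $P_0\phi=f(z,\phi)$, and $0<\phi<1$ by (SMP). Lemmas 1 and 2 and Step 1 are unchanged. Only the two passages to the limit in Steps 2 and 3 need attention.

*In Step 2, shift before taking the limit.* Apply the argument for (10) to each $w_n$. This gives bounded zeros $\tau_n>-R$ and contact points $(\xi_n,z_n)$ with $|\xi_n|\le R$ and $z_n$ bounded. Along a subsequence, $(\tau_n,\xi_n,z_n)\to(\tau,\xi,z_*)$, and

$$w_n\big(\tau_n+\xi_n+(z-z_n)\cdot e-c_nt,\ z\big)$$

converges to an entire subsolution $0\le u\le1$ of (1).

Write $s=\xi+(z-z_*)\cdot e$. Wherever $u>\phi(s,z)$, either $s\le-R$, or else $s\ge R$ and $u\le\delta\min\{1,e^{-r\tau}E\}$. The proof of Lemma 2, with $h=\psi_1$ and $h=E$ respectively, shows that these two open parts of $\{u>\phi\}$ are empty.

Since $u(0,z_*)=\phi(\xi,z_*)$, the strong maximum principle gives $u=\phi(s,z)$ for $t\le0$. We have $u\le\delta e^{-r\tau}E$ where $s>R$, so (11) follows by density.

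*In Step 3, we need equicontinuity of $V_n$ in $s$.* For $|\theta|\le1$, the difference $D_\theta=\phi(\cdot+\theta,\cdot)-\phi$ is $O(E)$. It solves $P_0D_\theta=b_\theta D_\theta$, with $b_\theta-a=O(e^{-\alpha rs})$ uniformly in $\theta$. As in (12), for a fixed large $\sigma$,

$$|D_\theta|\le\omega(\theta)H_-\quad\text{for }s\ge\sigma,\qquad \omega(\theta)=\max_z\frac{|D_\theta(\sigma,z)|}{H_-(\sigma,z)} .$$

Since $\omega(\theta)\to0$ as $\theta\to0$, the $V_n$ are locally equicontinuous in $s$. Elliptic estimates for $z\mapsto V_n(z\cdot e+\tau,z)$, locally uniform in $\tau$, then give joint equicontinuity. So a subsequence converges to a profile $V$ with $P_0V=aV$, and Step 3 concludes as before. ∎
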